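\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Harmonic Oscillator Equation of the $\Phi^4$ Matrix Model\\
from a Rotation and a Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosse and Sako showed that the partition function of the quartic
Kontsevich model, multiplied by a Vandermonde determinant and a Gaussian,
is annihilated by the Hamiltonian of $N$ independent harmonic oscillators.
We give a short, self-contained proof by two linear substitutions in the
defining integral. A rotation yields a heat equation in the coupling
constant, and a dilation turns it into the oscillator equation.
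No matrix is diagonalized.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $N\ge1$, a real diagonal matrix
$E=\mathrm{diag}(E_1,\dots,E_N)$ and a coupling $\eta>0$.
On the space $h_N\cong\mathbb R^{N^2}$ of Hermitian $N\times N$ matrices,
with Lebesgue measure $d\Phi$, consider
\begin{align}
S=N\Tr\Big\{E\Phi^2+\frac{\eta}{4}\Phi^4\Big\},
\qquad
Z(E,\eta)=\int_{h_N}d\Phi\; e^{-S}.
\label{model}
\end{align}
This quartic counterpart of the Kontsevich model \cite{K} arises from
scalar field theory on Moyal space \cite{GW}.

\bigskip

Our aim is an elementary proof of the following result of Grosse and Sako.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{main}
With $\Delta(E)=\prod_{k<l}(E_l-E_k)$, put
\begin{align*}
\Psi(E,\eta)=e^{-\frac{N}{2\eta}\sum_iE_i^2}\,\Delta(E)\,Z(E,\eta),
\qquad
\mathcal H_{HO}=-\frac{\eta}{N}\sum_{i=1}^N\frac{\partial^2}{\partial E_i^2}
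+\frac{N}{\eta}\sum_{i=1}^NE_i^2 .
\end{align*}
Then $\mathcal H_{HO}\Psi=0$.
\end{theorem}

In \cite{GS} the $E_i$ are positive and distinct. The proof in
Sections \ref{sec:heat} and \ref{sec:osc} covers all real $E_i$ and uses only
calculus and linear algebra. Earlier proofs, and the origin of the
ingredients, are discussed in Section \ref{sec:disc}.

\section{Ward Identity and Heat Equation}\label{sec:heat}

We write $M=\Phi^2$, $\partial_i=\partial/\partial E_i$ and
$\langle O\rangle=\int_{h_N}d\Phi\,O\,e^{-S}$.
In terms of the unitarily invariant norm $\|\Phi\|^2=\Tr\Phi^2$, the
Cauchy--Schwarz inequality gives
$S\ge\frac{\eta}{4}\|\Phi\|^4-N\max_i|E_i|\,\|\Phi\|^2$.
This bound justifies every differentiation under the integral sign below,
and shows that $Z$ is smooth on $\mathbb R^N\times(0,\infty)$. In particular,
\begin{align}
\partial_iZ=-N\langle M_{ii}\rangle,\qquad
\partial_i^2Z=N^2\langle M_{ii}^2\rangle,\qquad
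\partial_\eta Z=-\frac N4\sum_{i,j}\langle M_{ij}M_{ji}\rangle .
\label{derivs}
\end{align}
So the diagonal terms of the last sum are $E$-derivatives of $Z$.
The off-diagonal terms are given by a special case of the Ward identity
of \cite{DGMR,GW}, which we prove directly.

\begin{lemma}\label{ward}
For $i\ne j$,
\begin{align}
\partial_iZ-\partial_jZ=N^2(E_i-E_j)\langle M_{ij}M_{ji}\rangle .
\label{wardeq}
\end{align}
\end{lemma}

\begin{proof}
For anti-Hermitian $X$ and real $t$, the rotation
$\Phi\mapsto e^{tX}\Phi e^{-tX}$ is a linear isometry of $h_N$, so it
preserves $d\Phi$. It also preserves $\Tr\Phi^4$, and it sends $M$ to
$e^{tX}Me^{-tX}$. Make this substitution in the matrix-valued integral
$\langle M\rangle$ and differentiate at $t=0$:
\begin{align*}
\langle[X,M]\rangle=N\big\langle M\,\Tr(E[X,M])\big\rangle .
\end{align*}
Both sides are complex linear in $X$, and the anti-Hermitian matrices span
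all matrices over $\mathbb C$. We may therefore take for $X$ the matrix unit
$e_{ij}$, for which
\begin{align*}
[X,M]_{ij}=M_{jj}-M_{ii},\qquad \Tr(E[X,M])=(E_i-E_j)M_{ji}.
\end{align*}
By (\ref{derivs}), the $(i,j)$ entry of the identity, multiplied by $N$,
is (\ref{wardeq}).
\end{proof}

Multiplication by $\Delta$ collects the diagonal and off-diagonal terms
into one Laplacian.

\begin{proposition}\label{heat}
The function $W(E,\eta)=\Delta(E)Z(E,\eta)$ solves the backward heat equation
\begin{align}
\sum_i\partial_i^2W=-4N\,\partial_\eta W .
\label{heateq}
\end{align}
\end{proposition}

\begin{proof}
The polynomial $\sum_i\partial_i^2\Delta$ is antisymmetric, hence divisible
by $\Delta$. Its degree is lower than that of $\Delta$, so it vanishes.
For distinct $E_i$ we have
$\partial_i\Delta=\Delta\sum_{j:\,j\ne i}(E_i-E_j)^{-1}$.
The product rule, (\ref{derivs}) and Lemma \ref{ward} now give
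\begin{align}
\sum_i\partial_i^2W
&=\Delta\Big\{\sum_i\partial_i^2Z
+2\sum_{i<j}\frac{\partial_iZ-\partial_jZ}{E_i-E_j}\Big\}
\label{product}\\
&=N^2\Delta\Big\{\sum_i\langle M_{ii}^2\rangle
+2\sum_{i<j}\langle M_{ij}M_{ji}\rangle\Big\}
=-4N\,\partial_\eta W .\notag
\end{align}
By continuity, (\ref{heateq}) also holds where some $E_i$ coincide.
\end{proof}

\section{From Heat Equation to Harmonic Oscillator}\label{sec:osc}

It remains to eliminate $\partial_\eta W$, which we do by scaling.

\begin{proof}[Proof of Theorem \ref{main}]
For $s>0$, the dilation $\Phi\mapsto s^{-1/2}\Phi$ gives
$Z(sE,s^2\eta)=s^{-N^2/2}Z(E,\eta)$. Since $\Delta$ is homogeneous of degree
$N(N-1)/2$, we get $W(sE,s^2\eta)=s^{-N/2}W(E,\eta)$.
Differentiating at $s=1$,
\begin{align}
\Big(4\eta\,\partial_\eta+2\sum_iE_i\partial_i+N\Big)W=0 .
\label{euler}
\end{align}
Write $\Psi=gW$ with $g=e^{-\frac{N}{2\eta}\sum_iE_i^2}$. Then
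\begin{align*}
\partial_i^2\Psi
=g\Big(\partial_i^2-\frac{2N}{\eta}E_i\partial_i
-\frac N\eta+\frac{N^2}{\eta^2}E_i^2\Big)W ,
\end{align*}
and therefore
\begin{align*}
\mathcal H_{HO}\Psi
=g\Big(-\frac{\eta}{N}\sum_i\partial_i^2+2\sum_iE_i\partial_i+N\Big)W .
\end{align*}
By (\ref{heateq}), $-\frac{\eta}{N}\sum_i\partial_i^2W=4\eta\,\partial_\eta W$.
Hence the right-hand side vanishes by (\ref{euler}).
\end{proof}

\section{Discussions and Remarks}\label{sec:disc}

We know of two earlier proofs of Theorem \ref{main}, both in \cite{GS}.
The first replaces $E$ by a full Hermitian matrix $H$ and derives a
Schwinger--Dyson equation in its $N^2$ entries. It then passes to the
eigenvalues of $H$. The first-order part is transformed by differentiating
eigenvalues with the help of minors, and the second-order part by quoting
the Jacobian of diagonalization and the resulting radial Laplacian.
Finally the operator is conjugated into $\mathcal H_{HO}$.
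The later account \cite[Section 2]{GKSW2} follows the same route, and
\cite{GKSW1} adapts it to real symmetric matrices.
The second proof diagonalizes $\Phi$, applies the
Harish-Chandra--Itzykson--Zuber formula, and integrates by parts in a
principal value integral. For the analysis that such singular integrals
require, see \cite{BW}.

The present proof stays with the integral (\ref{model}). It needs no
auxiliary matrix $H$, no derivatives of eigenvalues, no Jacobian of
diagonalization and no integral over $U(N)$, and all its integrals converge
absolutely. The passage to eigenvalues is replaced by the single first
derivative taken in Lemma \ref{ward}.

The ingredients are not new. Ward identities from unitary rotations were
used in noncommutative $\Phi^4$ theory by Disertori, Gurau, Magnen and
Rivasseau \cite{DGMR}, and were developed for (\ref{model}) by Grosse and
Wulkenhaar \cite{GW}. The closest precedent for Section \ref{sec:heat} is
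\cite[Section 2.2]{BHW}, which builds on \cite{SW}. There, in the equations
for two-point functions, diagonal entries of $\Phi^2$ are traded for
$E$-derivatives and off-diagonal entries are treated by the Ward identity.
The expression in braces in (\ref{product}) is the radial Laplacian of $Z$.
Its flattening by the harmonic polynomial $\Delta$ goes back to
Harish-Chandra \cite{HC}, and underlies the heat equation method of Itzykson
and Zuber \cite{IZ}. We borrow that idea but do not use their theorems.
The relation between self-similar solutions of the heat equation and the
harmonic oscillator is also classical. The contribution of this note is to
combine these ideas into a direct proof of Theorem \ref{main}.

The case $N=1$ shows what each step is for. Here
$W=Z=\int dx\,e^{-Ex^2-\eta x^4/4}$, and (\ref{heateq}) says only that
$\partial_E^2$ and $-4\partial_\eta$ both insert $x^4$. The dilation then gives
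the Weber equation discussed in \cite[Section 5]{GS}. For $N>1$ the one new
difficulty is that $\sum_i\partial_i^2$ inserts only the diagonal part of
$\Tr\Phi^4=\sum_{i,j}M_{ij}M_{ji}$. Each factor $E_j-E_i$ of $\Delta$ supplies
the two missing terms with indices $(i,j)$ and $(j,i)$.

\appendix

\section{Appendix: Gaussian Check of the Ward Identity}

This appendix is not needed for the proof. It checks the sign and the
constant in (\ref{wardeq}) at $\eta=0$, for positive $E_i$. The propagator is
$\langle\Phi_{ab}\Phi_{cd}\rangle=Z\,\delta_{ad}\delta_{bc}/(N(E_a+E_b))$, so
$\partial_iZ=-Z\sum_k(E_i+E_k)^{-1}$ and
\begin{align*}
\partial_iZ-\partial_jZ=Z\sum_k\frac{E_i-E_j}{(E_i+E_k)(E_j+E_k)} .
\end{align*}
For $i\neq j$, only one Wick pairing contributes to
$\langle\Phi_{ik}\Phi_{kj}\Phi_{jl}\Phi_{li}\rangle$, namely the one joining
the first factor to the fourth. It forces $k=l$, so
\begin{align*}
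\langle M_{ij}M_{ji}\rangle=\frac{Z}{N^2}\sum_k\frac{1}{(E_i+E_k)(E_j+E_k)} ,
\end{align*}
in agreement with (\ref{wardeq}).

\end{document}
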